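\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Cowen--Douglas conjecture and boundary regularity]
{The Cowen--Douglas similarity conjecture and the boundary regularity of curvature}
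\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. J. Cowen and R. G. Douglas conjectured in 1978 that two operators in
$B_1(\D)$ are similar exactly when the ratio of their curvatures tends to $1$
at the unit circle. Counterexamples have been known since the 1980s. We prove
that the conjecture is nevertheless true whenever the normalized curvatures are
real-analytic and zero-free on the closed disc, and we find the exact point in
the Gevrey scale $\cG^s$ at which it breaks down. For arbitrary operators it
holds if and only if $s=1$. For power bounded operators, and for polynomially
bounded ones, it holds if and only if $s<2$. For contractions it holds for all
$s<\infty$ and fails in $C^\infty$. The positive results come from a theorem,
valid in every rank, which gives an explicit similarity model in terms of the
boundary value of the curvature.
\end{abstract}

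\maketitle

\section{Introduction}

Let $\cH$ be a separable complex Hilbert space and let $\D$ be the open unit
disc. The class $B_n(\D)$ of M. J. Cowen and R. G. Douglas \cite{CD} consists
of the bounded operators $T$ on $\cH$ such that, for each $w\in\D$, the operator
$T-w$ is onto and has an $n$-dimensional kernel, and such that these kernels
span $\cH$. The kernels form a Hermitian holomorphic vector bundle $E_T$. We
regard a holomorphic frame of $E_T$ as a family of injective maps
$\gamma(w):\mathbb C^n\to\cH$ with $T\gamma(w)=w\gamma(w)$. The metric, the
curvature and the \emph{normalized curvature} are
\[
h=\gamma^*\gamma,\qquad
\cK_T=-\partial_{\bar w}\big(h^{-1}\partial_wh\big),\qquad
\kappa_T=-(1-|w|^2)^2\,\cK_T .
\]
For example, let $M_m$ be multiplication by $z$ on the space with reproducing
kernel $(1-z\bar w)^{-m}$, where $m\ge1$. Then $M_m^*$ is a contraction in
$B_1(\D)$, and its normalized curvature is the constant $m$.

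\begin{thm}[\cite{CD}]
Two operators in $B_1(\D)$ are unitarily equivalent if and only if their
curvatures are equal.
\end{thm}

Cowen and Douglas proposed the following counterpart for similarity.

\medskip
\noindent\textbf{Conjecture.} Two operators $T,\tilde T\in B_1(\D)$ are similar
if and only if $\cK_T(w)/\cK_{\tilde T}(w)\to1$ as $|w|\to1$.
\medskip

The conjecture has been stated for polynomially bounded operators (see
\cite{CM1}) and for all operators with spectrum $\overline\D$ (see \cite{JJK}).
D. N. Clark and G. Misra \cite{CM1,CM2} disproved it. The closest positive
result is the following theorem of H. Kwon and S. Treil, as extended by
R. G. Douglas, H. Kwon and S. Treil and by Y. Hou, K. Ji and H. Kwon.

\begin{thm}[\cite{KT1,DKT,HJK}]\label{old}
An $m$-hypercontraction $T\in B_n(\D)$ is similar to the direct sum of $n$
copies of $M_m^*$ if and only if $n\cK_{M_m^*}-\operatorname{trace}\cK_T$ is the
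Laplacian of a bounded subharmonic function.
\end{thm}

Here the model is fixed, and the positivity hypothesis cannot be dropped
\cite{KT2}. Similarity has also been studied for homogeneous operators by
A. Kor\'anyi and G. Misra \cite{KM}, and for quasi-homogeneous operators by
C. Jiang, K. Ji and G. Misra \cite{JJM}. C. Jiang, K. Ji and D. K. Keshari
\cite{JJK} gave similarity invariants for a class $\mathcal{CFB}_n$ of
triangular operators. Their invariants involve bundle maps which are assumed to
extend to bounded operators. So even in rank one it remains to decide when the
geometry itself produces such an operator.

We return to the conjecture and determine how much boundary regularity makes it
true. For $1\le s<\infty$, a smooth function belongs to the Gevrey class $\cG^s$
if its derivatives of order $k$ are bounded by $C^{k+1}k!^s$. Thus $\cG^1$ is the
real-analytic class. We say that $T$ has \emph{Property $(A_s)$} if one of the
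following holds:
\begin{enumerate}
\item[(a)] $s=1$, with no condition on $T$;
\item[(b)] $s<2$ and $T$ is power bounded;
\item[(c)] $s<\infty$ and $T$ is a contraction.
\end{enumerate}

\begin{thm}\label{main}
Let $T,\tilde T\in B_1(\D)$ have Property $(A_s)$, and suppose that $\kappa_T$
and $\kappa_{\tilde T}$ extend to zero-free functions in $\cG^s(\overline\D)$.
Then $T$ is similar to $\tilde T$ if and only if
$\cK_T(w)/\cK_{\tilde T}(w)\to1$ as $|w|\to1$.
\end{thm}

In cases (b) and (c) the absence of zeros is automatic (Remark \ref{zero}). All
three ranges of $s$ are exact.

\begin{thm}\label{sharp}
In each of the following cases there is an operator $T\in B_1(\D)$ with spectrum
$\overline\D$ such that $\kappa_T=m$ on the unit circle, but $T$ is not similar
to $M_m^*$:
\begin{enumerate}
\item[(a)] $m=1$ and $\kappa_T\in\cG^s(\overline\D)$ for every $s>1$;
\item[(b)] $m=2$, $\kappa_T\in\cG^2(\overline\D)$ and $T$ is similar to a contraction;
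\item[(c)] $m=2$, $\kappa_T\in C^\infty(\overline\D)$ and $T$ is a contraction.
\end{enumerate}
\end{thm}

Theorem \ref{main} follows from a result in arbitrary rank. We introduce a class
$\RB_n^s(\D)$ of operators whose metric has a regular singularity on the circle.
Under Property $(A_s)$, each of them is similar to the backward shift on a
Sobolev space whose variable order is given by the boundary value of $\kappa_T$
(Theorem \ref{model}). If the eigenvalues of this boundary value exceed $1$, then
every pointwise bounded holomorphic bundle map extends to a bounded operator. The
bundle, up to bounded isomorphism, is then a complete similarity invariant
(Theorem \ref{bundle}). For $n>1$ the hypothesis concerns the metric rather than
the curvature alone, and we do not classify all of $B_n(\D)$.

The method is Tauberian. The metric is a Laplace transform of the Gram matrix of
the Taylor coefficients of $\gamma$. Its regularity determines averages of this
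matrix along the diagonals. Since $T$ acts by translation along the diagonals,
bounds on its powers allow us to remove the averaging. For the scalar
prototypes of such arguments see J. Korevaar \cite{Ko}. Sobolev spaces of
variable order go back to A. Unterberger and J. Bokobza \cite{UB}. The passage
from a kernel on the diagonal to an operator inequality modulo compact operators
is in the spirit of D. Catlin and J. D'Angelo \cite{CDA}. The opposite problem,
of finding the singularity of the kernel from a given norm, was treated with
pseudodifferential methods by M. Engli\v s \cite{E}.

The paper is organized as follows. Section 2 defines $\RB_n^s(\D)$ and shows that
it contains the operators of Theorem \ref{main}. Section 3 constructs the model
and proves the Tauberian estimates. Section 4 proves the similarity theorem.
Section 5 applies it to the conjecture and to bundle maps, and Section 6 proves
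Theorem \ref{sharp}.

\section{The operator class $\RB_n^s(\D)$}

In this section we define the class and relate it to the curvature. We use the
coordinates
\[
w=e^{-x/2-i\theta},\qquad x>0,\quad\theta\in\T=\mathbb R/2\pi\mathbb Z .
\]
Norms of vectors and matrices are written $|\cdot|$, and $X^{-*}=(X^*)^{-1}$. The
positive constants $C,c,M$ may change from line to line. The symbols $\lesssim$
and $\asymp$ denote one-sided and two-sided bounds up to constants.

\begin{defn}\label{def}
An operator $T\in B_n(\D)$ belongs to $\RB_n^s(\D)$ if $E_T$ has a holomorphic
frame on $\D$ whose metric satisfies the following conditions for small $x$.
\begin{enumerate}
\item[(R1)] $h=A\,x^{-L}A'$, where $A,L,A'$ are matrix functions in
$\cG^s([0,x_0]\times\T)$ and $L$ is square, of any size.
\item[(R2)] There are smooth $n\times n$ matrix functions $\Lambda(\theta)>0$ and
$P(\theta)$, with $P$ invertible, and $0<\varepsilon\le1$, such that
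$g=x^{-\Lambda/2}P$ satisfies
\[
h=g^*\big(I+O(x^\varepsilon)\big)g,\qquad
(\partial_\theta g)g^{-1}=O(x^{\varepsilon-1}).
\]
\end{enumerate}
We call $\lambda=P^{-1}\Lambda P$ a \emph{boundary curvature} of $T$.
\end{defn}

Functions of the form (R1) are closed under sums and products, and they include
the powers of $\log x$. The second condition in (R2) holds for some
$\varepsilon$ whenever the eigenvalues of each $\Lambda(\theta)$ differ by less
than $2$, in particular when $n=1$. The class is closed under direct sums.

We shall use the following consequence of the Landau--Kolmogorov inequalities,
applied on unit squares in the variables $(\log x,\theta)$.

\smallskip
\noindent\textbf{(I)} \emph{Suppose that all derivatives of $F$ with respect to
$\log x$ and $\theta$ are $O(x^{-M})$, for a single $M$. If $F=O(x^\alpha)$, then
all these derivatives are $O(x^{\alpha'})$ for every $\alpha'<\alpha$.}
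\smallskip

This applies to sums and products of $h$, $g^{\pm1}$, their adjoints and their
derivatives, because each such derivative of $x^{-L}$ costs only a factor
$\log x$. The next lemma justifies the name given to $\lambda$.

\begin{lem}
As $x\to0$, the norm of $\kappa_T-\lambda$ as an endomorphism of $E_T$ tends to zero.
\end{lem}

\begin{proof}
Let $\cE$ stand for any function which is $O(x^{\varepsilon/2})$ together with all
its derivatives in $(\log x,\theta)$, and put
$\partial=\partial_x-\frac i2\partial_\theta$. By (I) we have $h=g^*(I+\cE)g$, and
both $\partial g$ and $\bar\partial g$ have the form $x^{-1}(-\Lambda/2+\cE)g$.
Hence $h^{-1}\partial h=x^{-1}g^{-1}(-\Lambda+\cE)g$, and
\[
\kappa_T=4\sinh^2(x/2)\,\bar\partial(h^{-1}\partial h)=g^{-1}(\Lambda+\cE)g .
\]
Finally $\lambda=g^{-1}\Lambda g$ and $h\asymp g^*g$.
\end{proof}

\begin{prop}\label{rankone}
Let $T\in B_1(\D)$, and suppose that $\kappa_T$ extends to a zero-free function
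in $\cG^s(\overline\D)$. Then $T\in\RB_1^s(\D)$, with boundary curvature
$\lambda(\theta)=\kappa_T(e^{-i\theta})$.
\end{prop}

\begin{proof}
Since $\log h$ is subharmonic, $\lambda>0$. Take any global frame and put
$\mathcal L=\partial_x^2+\frac14\partial_\theta^2$. Then
$\mathcal L\log h=k/x^2$, where $k\in\cG^s$ and
$k=\lambda(\theta)+k_1(\theta)x+O(x^2)$. The jet
\[
\partial_x^{2j}\ell(0,\theta)=(-\tfrac14\partial_\theta^2)^j\lambda,\qquad
\partial_x^{2j+1}\ell(0,\theta)=-(-\tfrac14\partial_\theta^2)^jk_1
\]
satisfies $\cG^s$ bounds. It is therefore the jet of a real function
$\ell\in\cG^s([0,x_0]\times\T)$. For $s=1$ one sums the Taylor series, and for
$s>1$ this is Whitney's extension theorem in Gevrey classes \cite{Br}.

The function $\mathcal L\ell$ is flat at $x=0$. By Taylor's formula, its
derivatives of order $p$ are at most $C^{p+j+1}(p+j)!^sx^j/j!$ for every $j$.
Leibniz's rule now gives $(\mathcal L\ell)\log x\in\cG^s$. Since
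$k-\ell+2x\partial_x\ell=O(x^2)$, the function
\[
\mathcal L(\log h+\ell\log x)
=x^{-2}(k-\ell+2x\partial_x\ell)+(\mathcal L\ell)\log x
\]
is in $\cG^s([0,x_0]\times\T)$. Solve the Dirichlet problem for $\mathcal L$ with
this right-hand side and zero boundary values. The solution $u$ is in $\cG^s$ up
to the boundary \cite[Chapter 8]{LM}.

Now $\log h+\ell\log x-u$ is harmonic in an annulus. By its Laurent expansion it
equals $2\re\varphi+v$, with $\varphi$ holomorphic in $\D$ and $v$ harmonic across
the unit circle. The frame $e^{-\varphi}\gamma$ has the metric $x^{-\ell}e^{u+v}$,
which satisfies (R1) and (R2).
\end{proof}

\section{The model operator and Tauberian estimates}

In this section we fix $T\in\RB_n^s(\D)$ and a frame as in Definition \ref{def}.
We build a model for the Gram matrix of the frame and show that the two agree
after averaging.

\subsection{The model space}
Let $\cP$ be the space of $\mathbb C^n$-valued trigonometric polynomials
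$f=\sum f_ae_a$, where $e_a=e^{ia\theta}$. Let $\cP[r,r']$ and $\cP_r$ consist of
those with spectrum in $[r,r']$ and in $[r,\infty)$. Put
$\tau f=e^{i\theta}f$, $D=-i\partial_\theta$ and $\la\xi\ra=(1+\xi^2)^{1/2}$, and
let $\|f\|_{(m)}=\|\la D\ra^mf\|_{L^2}$. Fix a smooth nondecreasing function $\psi$
with $\psi=0$ on $(-\infty,\frac34]$ and $\psi=1$ on $[1,\infty)$.

Let $\cS^m$ be the class of matrix symbols with
$|\partial_\theta^l\partial_\xi^kp|\le C_{k,l}\la\xi\ra^{m-k}$, and put
$\Op(p)f=\sum_ap(\theta,a)f_ae_a$. The Weyl operator with symbol $p$ has the matrix
$\hat p(a-b,\frac{a+b}2)$, where the hat denotes Fourier coefficients in $\theta$.
We use the standard calculus \cite[\S\S18.1, 18.5]{H}. Operators of order $0$ are
bounded on all Sobolev spaces. Products, adjoints and the change from Weyl to
standard symbols are given by asymptotic series. The $k$th term of each series
contains $k$ derivatives in $\theta$ and $k$ in $\xi$, and the remainder after $k$
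terms has order lower by $k$.

Put $\delta=\varepsilon/3$ and
\[
q(\theta,\xi)=\la\xi\ra^{(\Lambda-I)/2}P=P\la\xi\ra^{(\lambda-I)/2}.
\]
Choose $M_0$ with $q^{\pm1}\in\cS^{M_0-1}$. Clearly
$(\partial_\xi q)q^{-1}\in\cS^{-1}$. By (R2) and (I), with $x=1/\la\xi\ra$, we have
$(\partial_\theta q)q^{-1}\in\cS^{1-\delta}$. The same statements hold for $q^{-*}$.

Consider the classes $u\cS^mv$ with $u\in\{I,q^{-1},q^*\}$ and
$v\in\{I,q,q^{-*}\}$. In these classes $\partial_\xi$ lowers $m$ by $1$, and
$\partial_\theta$ raises it by at most $1-\delta$. Also
$\cS^{m-2M_0}\subset u\cS^mv$. Therefore
\begin{equation}\label{calc}
\Op(p)\Op(p')-\Op(pp')\in\Op(u\cS^{m+m'-\delta}v')
\qquad(p\in u\cS^mv,\ p'\in v^{-1}\cS^{m'}v').
\end{equation}
In the same way, $\Op(p)^*$ differs from $\Op(p^*)$, and the Weyl operator of $p$
differs from $\Op(p)$, by terms in which $m$ is lowered by $\delta$. These statements,
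and the bounds below, are uniform over bounded families of symbols.

Let $H_q$ be the Hilbert space of distributions with
\[
\|f\|_q^2=\|\Op(q)f\|_{L^2}^2+\|f\|_{(-M_0)}^2<\infty .
\]

\begin{lem}\label{space}
The following hold for $q$, and also with $q^{-*}$ in place of $q$.
\begin{enumerate}
\item We have $\|f\|_{(1-M_0)}\lesssim\|f\|_q\lesssim\|f\|_{(M_0)}$. Symbols in
$\cS^0q$ give bounded maps $H_q\to L^2$, and scalar symbols in $\cS^0$ act
boundedly on $H_q$. The space $\cP$ is dense in $H_q$, and the $L^2$ pairing
identifies the dual of $H_q$ with $H_{q^{-*}}$.
\item Let the real functions $\phi_i(\xi)$ form a bounded family in $\cS^0$, with
boundedly overlapping supports and $\sum\phi_i^2\ge\frac14$. Then
$\sum\|\phi_i(D)f\|_q^2\asymp\|f\|_q^2$ for $f\in\cP$.
\item Let $r\ge1$, $f\in\cP_r$ and $|j|\le r/4$. Then
$\|\tau^jf\|_q\asymp\|f\|_q$. If $p\in q^*\cS^{-\nu}q$ with $\nu\ge0$, then for all
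$f'\in\cP$,
\[
|\la\Op(p)\tau^jf,\tau^jf'\ra|+|\la\Op(p)\tau^jf',\tau^jf\ra|
\lesssim r^{-\nu}\|f\|_q\|f'\|_q .
\]
\item Let $p\in q^*(E(\theta)\psi(\xi)+\cS^{-\delta})q$, with $E$ smooth and positive
definite. If $r$ is large, then $\re\la\Op(p)f,f\ra\gtrsim\|f\|_q^2$ on $\cP_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{calc}, $\Op(q^{-1})\Op(q)=I-Z$ with $Z\in\Op(q^{-1}\cS^{-\delta}q)$.
Thus $Y=\sum_{l<k}Z^l\Op(q^{-1})$ lies in $\Op(q^{-1}\cS^0)$, and
\begin{equation}\label{para}
I=Y\Op(q)+Z^k .
\end{equation}
The order of $Z^k$ is as negative as we please. This gives the norm inequalities.
Composing \eqref{para} on the left with an operator in $\Op(\cS^0q)$ shows that
this operator maps $H_q$ to $L^2$. For scalar $p\in\cS^0$ we have
$\Op(q)\Op(p)\in\Op(\cS^0q)$, so $\Op(p)$ is bounded on $H_q$. In particular
$(1-\psi(|D|/r))f\to f$ weakly as $r\to\infty$, and $\cP$ is dense.

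Since $Y^*\in\Op(\cS^0q^{-*})$, formula \eqref{para} gives
$|\la f,f'\ra|\lesssim\|f\|_q\|f'\|_{q^{-*}}$. Conversely, $\Op(q^{-*})^*$ maps
$L^2$ into $H_q$ by \eqref{calc}. So every bounded functional on $H_q$ is a
distribution in $H_{q^{-*}}$.

(2) For all choices of signs, the symbols $\sum\pm\phi_i$ and
$(\sum\pm\phi_i)/\sum\phi_i^2$ are bounded in $\cS^0$. The average of
$\|\sum\pm\phi_i(D)f\|_q^2$ over the signs is $\sum\|\phi_i(D)f\|_q^2$, and the
average of the product of the two symbols is $1$. Both inequalities follow from (1).

(3) A symbol $p\in q^*\cS^0q$ defines a bounded form on $H_q$. Indeed,
$\Op(p)=\Op(q)^*Y^*\Op(p)+Z^{*k}\Op(p)$, and $Y^*\Op(p)\in\Op(\cS^0q)$. On $\cP_r$,
the operator $\tau^{-j}\Op(p)\tau^j$ has the symbol $p(\theta,\xi+j)\psi(\xi/r)$.
For $|j|\le r/2$, the symbols $q(\theta,\xi+j)\psi(\xi/r)$ are bounded in $\cS^0q$.
For $p\in q^*\cS^{-\nu}q$, the symbols $r^\nu p(\theta,\xi+j)\psi(\xi/r)$ are
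bounded in $q^*\cS^0q$. Apply the first fact to $(f,j)$ and to $(\tau^jf,-j)$, and
the second to $\Op(p)$ and its adjoint.

(4) The operator $\Op(p)-\Op(q)^*E\Op(q)\psi(D)$ lies in $\Op(q^*\cS^{-\delta}q)$.
By (3) its form is $O(r^{-\delta})\|f\|_q^2$ on $\cP_r$. By (1),
$\|f\|_{(-M_0)}\lesssim r^{-1}\|f\|_q$ there.
\end{proof}

Since $\Lambda>0$, we have $\la\xi\ra^{-1/2}I\in\cS^0q$. Hence
\begin{equation}\label{half}
\|f\|_{(-1/2)}\lesssim\|f\|_q .
\end{equation}
Let $H_q^+$ be the closure of $\cP_0$ in $H_q$. It is the range of the bounded
projection $\psi(D+1)$. Its squared norm is equivalent to
\begin{equation}\label{norm}
\int_\T\Big|\sum_{a\ge0}\la a\ra^{(\lambda(\theta)-I)/2}f_ae^{ia\theta}\Big|^2d\theta
+\sum_{a\ge0}\frac{|f_a|^2}{\la a\ra},
\end{equation}
which depends only on $\lambda$. The \emph{model operator} $S_\lambda$ is the
backward shift $S=\psi(D+1)\tau^{-1}$ on the completion of $\cP_0$ in the norm
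given by \eqref{norm}.

\begin{lem}\label{shift}
Give $\cP_0$ a Hilbert norm for which $S$ and $\tau$ are bounded and $\tau$ has
spectral radius at most $1$. Then, on the completion, $S\in B_n(\D)$, with the frame
$v\mapsto\sum_{a\ge0}w^ave_a$. In particular $S_\lambda\in B_n(\D)$.
\end{lem}

\begin{proof}
The operator $(S-w)\tau=I-w\tau$ is invertible, so $S-w$ is onto. If $Sf=wf$, then
$(I-w\tau)f=(I-\tau S)f$ is a constant $v$, and so $f=\sum w^ave_a$. The closed
span of these eigenvectors contains $\cP_0$. On $H_q$ the norms $\|\tau^l\|$ grow
polynomially, as do the $\cS^0$ seminorms of $e^{il\theta}$.
\end{proof}

\subsection{The Gram matrix and its model}
From now on we write $\|f\|$ for $\|f\|_q$. Let $\gamma(w)=\sum\gamma_aw^a$, with
$\gamma_a=0$ for $a<0$. Then $T\gamma_a=\gamma_{a-1}$. By (R1) and Cauchy's
estimate, $\|\gamma_a\|\lesssim\la a\ra^M$. For smooth $f$ and $f'$ put
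\[
Vf=\sum\gamma_af_a,\qquad Q(f,f')=\la Vf,Vf'\ra,\qquad Q(f)=Q(f,f).
\]
The form $Q$ has the matrix $G_{ab}=\gamma_a^*\gamma_b$, and
\begin{equation}\label{lap}
V\tau^{-1}=TV,\qquad
h(x,\theta)=\sum_{a,b}G_{ab}\,e^{-x(a+b)/2}e^{i(a-b)\theta}.
\end{equation}
The series continues $h$ holomorphically to $\re x>0$, with
$|h|\lesssim(\re x)^{-M}$ for $\re x\le1$. We write $\hat h(x,m)$ for its Fourier
coefficients in $\theta$.

If $s>1$, let $h_J$ be obtained from $Ax^{-L}A'$ by replacing $A,L,A'$ with their
Taylor polynomials in $x$ of degree less than $J$. The large integer $J$ will be
fixed in Lemma \ref{taub}. If $s=1$, let $h_J=Ax^{-L}A'$ itself. After shrinking
$x_0$, in both cases $h_J$ is a holomorphic function of $\log x$ for
$0<|x|\le x_0<1$.

Fix an even function $\chi\in C_c^\infty(-x_0/2,x_0/2)$ equal to $1$ near $0$. Let
$\mathcal C$ be the imaginary axis, indented to the right of $0$ within the region
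where $\chi(\im x)=1$. Define
\begin{equation}\label{sigma}
\sigma(\theta,\xi)=\frac1{2\pi i}\int_{\mathcal C}\chi(\im x)\,h_J(x,\theta)\,e^{x\xi}\,dx .
\end{equation}
Let $W$ be the Weyl operator with symbol $\sigma$, and put $Q_0(f,f')=\la Wf,f'\ra$.

\begin{lem}\label{symbol}
If $J$ is large, then
$\sigma\in q^*\big(\Gamma(\Lambda)^{-1}\psi(\xi)+\cS^{-\delta}\big)q$, where $\Gamma$ is
Euler's function. Moreover, $\sigma$ decreases rapidly as $\xi\to-\infty$.
\end{lem}

\begin{proof}
For $|\arg x|\le\pi$ we have
$|\partial_\theta^l\partial_x^kh_J|\le C_{k,l}|x|^{-M-k}$, with a single $M$. Use an
indentation of radius $1/|\xi|$ and integrate by parts. This gives $\sigma\in\cS^M$.
If $\xi<0$, then $|e^{x\xi}|\le1$ on a fixed contour, and repeated integration by
parts gives the rapid decrease.

Put $\cE=x^{\Lambda/2}P^{-*}h_JP^{-1}x^{\Lambda/2}-I$. It is holomorphic in $\log x$
and is $O(|x|^{-M}e^{M|\arg x|})$. For large $J$ it is $O(x^\varepsilon)$ on the
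positive axis, by (R2). Apply the two-constants theorem in the $\log x$ plane, on the
two half-discs of a large fixed radius centred at $\log|x|$. Their common diameter
has harmonic measure close to $1$ at the points with $|\arg x|\le\pi$ above and below
the centre. So $\cE=O(|x|^{\varepsilon/2})$ for $|\arg x|\le\pi$.

For large $\xi>0$, the substitution $z=x\xi$ gives
$\sigma=P^*\xi^{(\Lambda-I)/2}\,p\,\xi^{(\Lambda-I)/2}P$, where
\[
p=\frac1{2\pi i}\int\chi(\im z/\xi)\,z^{-\Lambda/2}\big(I+\cE(z/\xi)\big)z^{-\Lambda/2}e^z\,dz
\]
and the indentation has radius $1$. Integrate by parts twice. Since $\Lambda>0$, the
matrix $z^{-\Lambda/2}$ is bounded near the contour. By Cauchy's estimate, the term
containing $\cE$ is
$O(\int|z|^{-2}|z/\xi|^{\varepsilon/2}|dz|)=O(\xi^{-\varepsilon/2})$. By Hankel's
formula, the other term is $\Gamma(\Lambda)^{-1}+O(\xi^{-1})$. Thus
$q^{-*}\sigma q^{-1}-\Gamma(\Lambda)^{-1}\psi=O(\la\xi\ra^{-\varepsilon/2})$, and (I)
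completes the proof.
\end{proof}

By Lemmas \ref{space} and \ref{symbol}, the form $Q_0$ is bounded on $H_q$. For all
large $r$,
\begin{equation}\label{gard}
\re Q_0(\tau^jf)\gtrsim\|f\|^2\qquad(f\in\cP_r,\ |j|\le r/4).
\end{equation}

\subsection{Averages along the diagonals}

\begin{lem}\label{two}
Let $U$ be a disc or a half-plane, with pseudohyperbolic distance $\varrho$. Let
$z_0\in U$ and $d=\operatorname{dist}(z_0,\partial U)$. Suppose that $F$ is a
holomorphic matrix function with $|F|\le1$ in $U$, and that $|F|\le e^{-K}$ on a
segment of length $d/4$ starting at $z_0$, where $K>0$. Then
$|F(z)|\le\exp\big(-cK(1-\varrho(z,z_0)^2)\big)$, with an absolute constant $c$.
\end{lem}

\begin{proof}
By scaling, the harmonic measure of the segment is at least $c$ on the disc
$|z-z_0|\le d/2$. On the boundary of this disc, the Green function
$-\log\varrho(z,z_0)$ is at most an absolute constant. Compare the two functions by
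the maximum principle. Then use the subharmonicity of $\log|F|$ and the inequality
$-2\log\varrho\ge1-\varrho^2$.
\end{proof}

We say that a sequence $\mu=(\mu_j)$ has \emph{scale} $N\ge1$ if it is supported in
$[-2N,2N]$ and its $k$th differences have $\ell^1$ norm at most $C_kN^{-k}$ for every
$k\ge0$. The constants $C_k$ will always be independent of $N$. An example is
$\mu_j=\psi(j/N)-\psi((j-1)/N)$ for an integer $N$, which is a probability on $[0,N]$.
Put $\tilde\mu(x)=\sum\mu_je^{jx}$. Summation by parts gives, for every $k$,
\begin{equation}\label{mu}
|\tilde\mu(x)|\lesssim(1+N|x|)^{-k}\qquad(0\le\re x\le1/N,\ |\im x|\le\pi).
\end{equation}
By \eqref{lap}, for $x=x_1+iy$ with any $x_1>0$,
\begin{equation}\label{inv}
\sum_j\mu_jG_{a+j,b+j}
=\frac1{2\pi}\int_{-\pi}^\pi\tilde\mu(x)\,\hat h(x,a-b)\,e^{x(a+b)/2}\,dy .
\end{equation}
When $s>1$, we fix $\alpha\in(1,2]$ with $\alpha<s/(s-1)$. If $s<2$ we take $\alpha=2$.

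\begin{lem}\label{taub}
Let $s>1$ and let $J$ be large. For each $K$ and each $\mu$ of scale $N$,
\[
\Big|\sum_j\mu_j(Q-Q_0)(\tau^jf,\tau^jf')\Big|\le C_KN^{-1}\|f\|\|f'\|
\qquad(f,f'\in\cP[0,KN^\alpha]).
\]
\end{lem}

\begin{proof}
We may assume that $N$ is large. Choose $\eta>0$ with $(1-\eta)s/(s-1)>\alpha$, and
put $x_1=N^{-\alpha}$ and $\rho=N^{\eta-1}$.

The $j$th Taylor coefficients of $A,L,A'$, at any point, are at most
$C_0^{j+1}j!^{s-1}$. Let $k=\lfloor(12C_0\rho)^{-1/(s-1)}\rfloor$. For $|x|\le6\rho$
and $j\le k$, the $j$th Taylor term is at most $C_02^{-j}$. If also $j\ge J$, it is at
most $C_J\rho^J2^{-j}$, because $j!\le J!\,k^{j-J}$. We now use
$|e^X-e^Y|\le|X-Y|e^{\max(|X|,|Y|)}$. For $|x|\le6\rho$ and $\re x>0$ this gives
\begin{equation}\label{tay}
|h_k|\lesssim|x|^{-M},\qquad|h_k-h_J|\le C_J\rho^J|x|^{-M},\qquad
|h-h_k|\lesssim2^{-k}x^{-M}\ \text{ for real }x,
\end{equation}
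with $M$ independent of $J$ and $k$.

Let $|y|\le\rho$, and let $U$ be the disc of radius $2\rho$ centred at
$x_1/2+2\rho+iy$. It lies in $\{\re x>x_1/2,\ |x|\le6\rho\}$, so
$|h-h_k|\lesssim x_1^{-M}$ on $U$. Apply Lemma \ref{two} with $z_0=x_1/2+2\rho$ and a
real segment. Since $1-\varrho(x_1+iy,z_0)^2\gtrsim x_1/\rho$, we get
\[
|(h-h_k)(x_1+iy,\theta)|\lesssim x_1^{-M}\exp(-ckx_1/\rho).
\]
Here $kx_1/\rho\asymp N^{(1-\eta)s/(s-1)-\alpha}$ is a positive power of $N$. By
\eqref{tay}, we can therefore fix $J$ so large that $h-h_J=O(N^{-5})$ on the segment
$x_1+i[-\rho,\rho]$.

By \eqref{sigma}, the sum $\sum\mu_jW_{a+j,b+j}$ is the integral over $\mathcal C$ of
$(2\pi i)^{-1}\chi\,\tilde\mu\,\hat h_J(x,a-b)e^{x(a+b)/2}$. Take the indentation along
three sides of the rectangle $[0,x_1]+i[-\rho,\rho]$, and compare with \eqref{inv}.
For $0\le a,b\le KN^\alpha$ the exponential is bounded on both contours. Off their
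common segment we have $|x|\ge\rho$. There $\tilde\mu$ is smaller than any power of
$1/N$, by \eqref{mu}, while $h$ and $h_J$ are bounded by a fixed power of $N$. Hence
\[
\sum_j\mu_j(G-W)_{a+j,b+j}=O(N^{-5}).
\]
Finally $\sum|f_a|\lesssim N^2\|f\|$ by \eqref{half}, and the same holds for $f'$.
\end{proof}

Below the Gevrey index $2$ we can also control entries far from the main diagonal.

\begin{lem}\label{far}
Let $s<2$ and $2\eta=\frac1s-\frac12$. For $a\ge2b\ge0$, the following quantities are
$O(\la a\ra^{-k})$ for every $k$:
\begin{enumerate}
\item $G_{ab}$, if $b\le a^{\eta/2}$;
\item $\sum_j\mu_jG_{a+j,b+j}$, if $\mu$ has scale $N$ and $\sqrt b\le N\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=a-b$, so that $m\ge b$ and $m\ge a/2$. We may assume that $m$ is large. For small
$c$, the functions $A,L,A'$ are bounded, uniformly in $x$, in the Banach algebra norm
$F\mapsto\sum_l|\hat F(l)|e^{c|l|^{1/s}}$. So
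$|\hat h(x,m)|\lesssim x^{-M}e^{-cm^{1/s}}$ for $0<x\le x_0$. Consider
\[
F(x)=e^{mx/2}\hat h(x,m)=\sum_{l\ge0}G_{l+m,l}\,e^{-lx}.
\]
It is $O(m^M)$ in the half-plane $U=\{\re x>1/(4m)\}$. Since $1/s>1/2$, it is
$O(e^{-cm^{1/s}})$ on $[m^{-1/2},2m^{-1/2}]$.

Let $x=x_1+iy$, where $x_1=1/(b+1)\ge1/(2m)$. If $y^2\le m^\eta x_1$, then
\[
1-\varrho(x,m^{-1/2})^2\gtrsim\frac{m^{-1/2}x_1}{|x|^2+1/m}\gtrsim m^{-1/2-\eta}.
\]
Lemma \ref{two} then gives $|F(x)|\lesssim m^Me^{-cm^\eta}$. In case (1) this covers all
$|y|\le\pi$, and $G_{ab}=\frac1{2\pi}\int_{-\pi}^\pi F(x)e^{bx}dy$. In case (2) the
remaining $y$ satisfy $N|y|\gtrsim m^{\eta/2}$, and we conclude by \eqref{mu} and
\eqref{inv}.
\end{proof}

\section{Similarity of operators in $\RB_n^s(\D)$}

In this section we remove the averaging, by a different argument in each of the three
cases of Property $(A_s)$. The notation is that of Section 3. Our aim is to prove that,
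for some $r$,
\begin{equation}\label{goal}
Q(f)\lesssim\|f\|^2\quad(f\in\cP_0),\qquad Q(f)\gtrsim\|f\|^2\quad(f\in\cP_r).
\end{equation}

\begin{lem}\label{finish}
If \eqref{goal} holds, then $V:H_q^+\to\cH$ is invertible and $VS=TV$.
\end{lem}

\begin{proof}
The operator $V$ is bounded, it has dense range, and $VS=TV$. It is bounded below on a
closed subspace of finite codimension. So it is onto and its kernel is
finite-dimensional. The kernel is invariant under $S$. If it is nonzero, it contains an
eigenvector $f=\sum_{a\ge0}w^ave_a$ with $v\ne0$. By \eqref{half} we must have $|w|<1$.
But then $Vf=\gamma(w)v\ne0$.
\end{proof}

\begin{prop}\label{ana}
If $s=1$, then \eqref{goal} holds.
\end{prop}

\begin{proof}
Write $\chi(y)=\sum\mu_je^{ijy}$ on $[-\pi,\pi]$. By \eqref{lap}, with $x=x_1+iy$,
\[
\sum_j\mu_je^{-jx_1}G_{a+j,b+j}=\frac1{2\pi}\int\chi(y)\,\hat h(x,a-b)\,e^{x(a+b)/2}\,dy .
\]
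Here $h=h_J$. Indent the contour and let $x_1\to0$. We obtain
$\sum\mu_jG_{a+j,b+j}=W_{ab}$, that is, $Q_0(f)=\sum\mu_jQ(\tau^jf)$. The distribution
kernel of $Q_0$ on $\T\times\T$ is therefore that of $Q$ multiplied by
$\chi(\theta-\theta')$. Thus
\begin{equation}\label{local}
Q(f)=Q_0(f)\quad\text{if $f$ is smooth and supported in a sufficiently short arc.}
\end{equation}
A finite partition of unity now shows that $V$ is bounded on $H_q$.

Suppose that the lower bound fails. Then there are $f^k\in\cP_k$ with $\|f^k\|=1$ and
$Vf^k\to0$. Let $\phi$ be a member of the partition of unity, and let $\phi_N$ be its
$N$th Fourier sum. Both $\phi-\phi_N$ and $e^{-iN\theta}(\phi-\phi_N)$ tend to zero in
$C^\infty$. So their multiplier norms on $H_q$ are at most some $\epsilon_N\to0$.

Fix $N$ and put $u^k=\tau^{-N}\phi_Nf^k$. Since $\tau^{-N}\phi_N$ is a polynomial $p_N$
in $\tau^{-1}$, we have $Vu^k=p_N(T)Vf^k\to0$. For large $k$, Lemma \ref{space}(3) gives
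$\|u^k\|\asymp\|\phi_Nf^k\|\lesssim1$. Moreover $u^k$ is within $\epsilon_N$ of
$\tau^{-N}\phi f^k$, to which \eqref{local} applies. By \eqref{gard},
\[
\|\phi_Nf^k\|^2\lesssim\re Q_0(u^k)\le Q(u^k)+C\epsilon_N,
\]
with constants independent of $N$. Let $k\to\infty$ and then $N\to\infty$. We find that
$\|\phi f^k\|\to0$ for every $\phi$ in the partition, which contradicts $\|f^k\|=1$.
\end{proof}

\begin{lem}\label{block}
Let $s>1$ and let $T$ be power bounded. Then $Q(f)\le C_K\|f\|^2$ for all $r\ge1$ and
$f\in\cP[r,Kr^\alpha]$.
\end{lem}

\begin{proof}
We may assume that $r$ is large. Let $\mu$ be a probability of scale
$N=\lfloor r/4\rfloor$ on $[0,N]$. For $j\ge0$ we have $Vf=T^jV\tau^jf$. Hence
$Q(f)\lesssim\sum\mu_jQ(\tau^jf)$. Now apply Lemmas \ref{taub} and \ref{space}(3).
\end{proof}

\begin{prop}\label{pb}
If $1<s<2$ and $T$ is power bounded, then \eqref{goal} holds.
\end{prop}

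\begin{proof}
Choose $\omega\in C_c^\infty(-1,1)$ with $\omega\ge0$ and $\sum_k\omega(t-k)^2=1$. For
$i\ge0$ put $r_i=\exp(1.2^i)$ and $\phi_i(\xi)=\omega(\log_{1.2}\log\xi-i-1)$. We extend
these functions by zero, except that we set $\phi_0=1$ on $(-\infty,r_1]$. They are
bounded in $\cS^0$, and $\sum\phi_i^2=1$. For $i\ge1$ the function $\phi_i$ is supported
in $[r_i,r_i^{1.44}]$. For $f\in\cP_0$ put $u_i=\phi_i(D)^2f$.

\smallskip
\noindent\textbf{Step 1: the upper bound.}
Lemma \ref{block} gives $Q(u_i)\lesssim\|u_i\|^2$. If $i'-i$ exceeds a fixed number,
then Lemma \ref{far}(1) and \eqref{half} give
$|Q(u_i,u_{i'})|\lesssim r_{i'}^{-1}\|u_i\|\|u_{i'}\|$. So for all $i$ and $i'$,
\begin{equation}\label{band}
|Q(u_i,u_{i'})|\lesssim2^{-|i-i'|}\|u_i\|\|u_{i'}\| .
\end{equation}
Since $\sum\|u_i\|^2\lesssim\|f\|^2$ by Lemma \ref{space}, the upper bound follows.

\smallskip
\noindent\textbf{Step 2: one block.}
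We claim that for large $i$ and all $f\in\cP_0$,
\begin{equation}\label{one}
\|\phi_i(D)f\|^2\lesssim Q(f)+r_i^{-\delta}\|f\|^2 .
\end{equation}
Put $r=r_i$, and let $\mu$ be a probability of scale $N=\lfloor r/4\rfloor$ on $[-N,0]$.
First,
\[
\sum_j\mu_j(Q-Q_0)(\tau^ju_i,\tau^jf)=O(r^{-1})\|f\|^2 .
\]
To see this, split the second argument. Lemma \ref{taub}, with $\alpha=2$, applies to
$f-\psi(D/r^2)f$. The part $\psi(D/r^2)f$ involves only entries with $a\ge\frac34r^2$ and
$r\le b\le r^{1.44}$. The averaged entries decrease rapidly in $a$. For $G$ this is Lemma
\ref{far}(2), and for $W$ it follows from $\sigma\in\cS^M$.

Next, by \eqref{calc}, the commutators $[W,\phi_i(D-j)]$ with $|j|\le N$ are bounded in
$\Op(q^*\cS^{-\delta}q)$. By Lemma \ref{space}(3),
\[
Q_0(\tau^ju_i,\tau^jf)=Q_0(\tau^j\phi_i(D)f)+O(r^{-\delta})\|f\|^2 .
\]
Finally, for $j\le0$, power boundedness and Lemma \ref{block} give
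\[
|Q(\tau^ju_i,\tau^jf)|=|\la T^{|j|}Vu_i,T^{|j|}Vf\ra|\lesssim\|\phi_i(D)f\|\,Q(f)^{1/2}.
\]
Together with \eqref{gard}, these three estimates yield
$\|\phi_i(D)f\|^2\lesssim\|\phi_i(D)f\|Q(f)^{1/2}+r^{-\delta}\|f\|^2$. This implies
\eqref{one}.

\smallskip
\noindent\textbf{Step 3: summing the blocks.}
We use the localization device known as the IMS formula \cite[Chapter 3]{CFKS}. For a
large integer $\ell$ put $\Psi_k=\sum_i\omega(i/\ell-k)\phi_i^2$ and
$f^{(k)}=\Psi_k(D)f$. At each point at most four of the $\Psi_k$ are nonzero, and their
sum is at least $1$. So Lemma \ref{space}(2) gives
$\|f\|^2\lesssim\sum\|f^{(k)}\|^2$, uniformly in $\ell$. Also
\[
\sum_k\omega(\tfrac i\ell-k)\omega(\tfrac{i'}\ell-k)
=1-\tfrac12\sum_k\big(\omega(\tfrac i\ell-k)-\omega(\tfrac{i'}\ell-k)\big)^2
=1+O\big(|i-i'|^2\ell^{-2}\big).
\]
By \eqref{band}, it follows that $\sum_kQ(f^{(k)})\le Q(f)+C\ell^{-2}\|f\|^2$.

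Let $f\in\cP_r$. For each $k$, at most $2\ell+3$ of the functions $\phi_i(D)f^{(k)}$ are
nonzero. The sum of the corresponding $r_i^{-\delta}$ is small when $r$ is large. Summing
\eqref{one} over these $i$ and absorbing the error, we get
$\|f^{(k)}\|^2\lesssim\ell\,Q(f^{(k)})$. Therefore
\[
\|f\|^2\le C\ell\,Q(f)+C\ell^{-1}\|f\|^2,
\]
with $C$ independent of $\ell$. It remains to take $\ell>2C$.
\end{proof}

\begin{prop}\label{contr}
If $1<s<\infty$ and $T$ is a contraction, then \eqref{goal} holds.
\end{prop}

\begin{proof}
The form $R(f)=Q(f)-Q(\tau^{-1}f)$ is nonnegative on $\cP$. Define $R_0$ from $Q_0$ in the
same way. Its Weyl symbol $\sigma(\theta,\xi)-\sigma(\theta,\xi-1)$ lies in
$q^*\cS^{-1}q$. Summation by parts shows that Lemma \ref{taub} also holds for $R-R_0$.

Let $\nu^1$ be the unit mass at $0$, and put $\nu_j^N=\psi(2j/N)-\psi(j/N)$ for
$N=2,4,8,\dots$. These nonnegative sequences add up to the indicator of $\{j\ge0\}$. Put
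\[
R^N(f)=\sum_j\nu_j^NR(\tau^{-j}f),\qquad R_0^N(f)=\sum_j\nu_j^NR_0(\tau^{-j}f).
\]
For $f\in\cP$, both $Q(\tau^{-j}f)$ and $Q_0(\tau^{-j}f)$ decrease rapidly as
$j\to\infty$. So $Q=\sum_NR^N$ and $Q_0=\sum_NR_0^N$. With $\beta=(\alpha-1)/2$, we claim
that
\begin{equation}\label{defect}
|R^N(f)-R_0^N(f)|\lesssim N^{-\beta}\|f\|^2\qquad(f\in\cP_0).
\end{equation}

Let $\|f\|=1$ and $r_0=KN^\alpha$, with $K$ a large constant. Write $f=f'+f''$, where
$f''=\psi(D/r_0)f$. Lemma \ref{taub} and Lemma \ref{space}(3) give
\[
R^N(f')-R_0^N(f')=O(N^{-1}),\qquad R_0^N(f)-R_0^N(f')=O(N/r_0)=O(N^{-2\beta}).
\]
For $N\ge8$, the number $R^N(f')$ depends only on the coefficients with index greater than
$N/4$. So $R^N(f')\le Q(\psi(4D/N)f')\lesssim1$ by Lemma \ref{block}. For $N<8$ the bound
$R^N(f')\lesssim1$ is trivial. By the Cauchy--Schwarz inequality for $R^N$, the claim
will follow from $R^N(f'')\lesssim N^{-2\beta}$.

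Write $f''=\sum u_r$, where $r=r_0,2r_0,4r_0,\dots$ and
$u_r=(\psi(D/r)-\psi(D/2r))f\in\cP[r/2,2r]$. Put $N'=r^{1/\alpha}$. If $K$ is large, then
$2N\le N'\le r/8$. The sequence $\mu_j=1-\psi(|j|/N')$ has scale $N'$ and dominates
$\nu^N$. Since $R\ge0$, Lemmas \ref{taub} and \ref{space}(3) give
\[
R^N(u_r)\le\sum_j\mu_jR(\tau^{-j}u_r)
=\sum_j\mu_jR_0(\tau^{-j}u_r)+O(1/N')\lesssim\frac{N'}r+\frac1{N'}\lesssim r^{1/\alpha-1}.
\]
Here, and for $\nu^N$ above, the word scale refers to the sequence of first differences,
to which Lemma \ref{taub} is applied:
$\sum\mu_jR(\tau^{-j}u)=\sum(\mu_j-\mu_{j-1})Q(\tau^{-j}u)$. Summing the square roots
over $r$, we get $R^N(f'')\lesssim r_0^{1/\alpha-1}\lesssim N^{-2\beta}$. This proves
\eqref{defect}.

Summing \eqref{defect} over all $N$ gives the upper bound. Summing it over $N>N_0$,
where $N_0$ is a power of $2$, gives
\[
Q(f)\ge\sum_{N>N_0}R^N(f)
\ge\sum_j\Big(\psi\big(\tfrac j{N_0}\big)-\psi\big(\tfrac{j-1}{N_0}\big)\Big)
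\re Q_0(\tau^{-j}f)-CN_0^{-\beta}\|f\|^2 .
\]
The coefficients form a probability on $[0,N_0]$. Choose first $N_0$ and then $r$ large,
and apply \eqref{gard}.
\end{proof}

Lemma \ref{finish} and Propositions \ref{ana}, \ref{pb} and \ref{contr} together prove
the main theorem of this section.

\begin{thm}\label{model}
Let $T\in\RB_n^s(\D)$ have Property $(A_s)$ and boundary curvature $\lambda$. Then $T$ is
similar to $S_\lambda$, through the map $V:\sum f_ae_a\mapsto\sum\gamma_af_a$. In
particular, two such operators with a common boundary curvature are similar.
\end{thm}

\begin{rem}\label{weak}
Besides (R1), (R2) and Property $(A_s)$, the proof uses only that $T$ is bounded, that
$T\gamma(w)=w\gamma(w)$, and that the maps $\gamma(w)$ are injective, depend
holomorphically on $w$, and have ranges spanning $\cH$. Membership in $B_n(\D)$ then
follows from Lemma \ref{shift}.
\end{rem}

\section{Applications}

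In this section we prove Theorem \ref{main}, show that the boundary invariant can be
prescribed, and describe the intertwining operators in arbitrary rank.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rankone}, both operators lie in $\RB_1^s(\D)$. The ratio of their
curvatures tends to $1$ exactly when their boundary curvatures $\lambda$ and
$\tilde\lambda$ agree. In that case they are similar by Theorem \ref{model}.

Conversely, let $XT=\tilde TX$ with $X$ invertible, and use the frames of Proposition
\ref{rankone}. Then $X\gamma=\varphi\tilde\gamma$, with $\varphi$ holomorphic and
zero-free, and $h\asymp|\varphi|^2\tilde h$. So
\[
\log|\varphi|^2=\big(\lambda(\theta)-\tilde\lambda(\theta)\big)\log(1/x)+O(1).
\]
The left side is harmonic in $\D$. Hence each of its Fourier coefficients in $\theta$
stays bounded as $x\to0$. This forces $\lambda=\tilde\lambda$.
\end{proof}

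\begin{rem}\label{zero}
On $\ker(T-w)^2$, the nilpotent operator $T-w$ has norm $(-\cK_T(w))^{-1/2}$ \cite{CD}.
Hence $j|w|^{j-1}(-\cK_T(w))^{-1/2}\le\|T^j\|$. Taking $j\asymp(1-|w|)^{-1}$, we see that
$\inf\kappa_T>0$ when $T$ is power bounded.
\end{rem}

\begin{prop}
Every positive real-analytic function $\lambda$ on $\T$ is the boundary curvature of some
$T\in B_1(\D)$ with $\kappa_T\in\cG^1(\overline\D)$. Thus the similarity classes of
operators in $B_1(\D)$ with zero-free $\kappa_T\in\cG^1(\overline\D)$ correspond
bijectively to such functions. If $\lambda\in\cG^s(\T)$ and $\lambda>1$, then $\lambda$ is
the boundary curvature of a contraction with $\kappa_T\in\cG^s(\overline\D)$.
\end{prop}

\begin{proof}
Choose $\varphi$ holomorphic in $\D$ with $2\re\varphi(e^{i\theta})=\lambda(\theta)$. Its
Taylor coefficients are $O(e^{-ca^{1/s}})$, so $\varphi\in\cG^s(\overline\D)$. Fix
$0<m<\min\lambda$, with $m=1$ in the last case.

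The space with kernel $\ell(z,w)=-\log(1-z\bar w)$ has the orthonormal basis
$z^a/\sqrt a$, $a\ge1$. In this basis, multiplication $M_\varphi$ is a compact
perturbation of the Toeplitz matrix of $\varphi$. So $M_\varphi+M_\varphi^*-m$ becomes
positive after we add a large multiple of the projection onto sufficiently many initial
basis vectors. In other words, for some real polynomial $p$, the kernel
\[
k(z,w)=\big(\varphi(z)+\overline{\varphi(w)}-m\big)\ell(z,w)+p(z\bar w)
\]
is nonnegative definite.

Put $K=(1-z\bar w)^{-m}e^k$. By the Schur product theorem, $K$ is a reproducing kernel,
multiplication by $z$ is bounded on its space, and it is a contraction if $m=1$. Let $T$
be its adjoint and put $\gamma(w)=K(\cdot,\bar w)$. Then
$h=(1-|w|^2)^{-2\re\varphi(\bar w)}e^{p(|w|^2)}$ satisfies (R1) and (R2), and
differentiation shows that $\kappa_T\in\cG^s(\overline\D)$. By Remark \ref{weak},
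$T\in B_1(\D)$.
\end{proof}

\begin{thm}\label{bundle}
Let $T,\tilde T\in\RB_n^s(\D)$ have Property $(A_s)$. Suppose that all eigenvalues of their
boundary curvatures exceed $1$. Then every holomorphic bundle map $E_T\to E_{\tilde T}$
which is uniformly bounded on the fibres extends to a bounded operator $X$ with
$XT=\tilde TX$. Consequently, $T$ and $\tilde T$ are similar if and only if there is a
holomorphic map $\Phi:\D\to GL_n(\mathbb C)$ with
\[
C^{-1}h\le\Phi^*\tilde h\,\Phi\le Ch\quad\text{on }\D .
\]
\end{thm}

\begin{proof}
Let $\mathcal A_T$ be the space of antiholomorphic functions $F=\sum f_a\bar w^a$ with
\[
\|F\|^2=\int_\D\la h^{-1}F,F\ra\frac{dA(w)}{(1-|w|^2)^2}
\asymp\int_0^1\!\!\int_\T|g^{-*}F|^2\,\frac{d\theta\,dx}{2\pi x^2}<\infty .
\]
The equivalence follows from (R2) and the subharmonicity of $|F|^2$. We show that
$f=\sum f_ae_a\mapsto F$ is an isomorphism of $H_{q^{-*}}^+$ onto $\mathcal A_T$.

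For $f\in\cP_0$, the last integral is the quadratic form of the Weyl operator with symbol
\[
\psi(\xi+1)\int_0^1P^{-1}x^{\Lambda-2I}P^{-*}e^{-x\xi}\,dx
\ \in\ q^{-1}\big(\Gamma(\Lambda-I)\psi(\xi)+\cS^{-\delta}\big)q^{-*}.
\]
By Lemma \ref{space} for $q^{-*}$, the map $f\mapsto F$ is bounded, and it is bounded below
on a closed subspace of finite codimension. Being injective, it is bounded below.

To prove that it is onto, it suffices by weak compactness to show that the dilates
$F(x+t,\theta)$ of any $F\in\mathcal A_T$ stay bounded in $\mathcal A_T$ as $t\to0$. On
$x\ge t$ the weights at $x$ and at $x+t$ are comparable. On $x<t$ we have
$|g(x,\theta)^{-*}v|^2\le(x/t)^{\lambda_0}|g(t,\theta)^{-*}v|^2$, where $\lambda_0>1$ is a
lower bound for $\Lambda$. So this part of the integral is at most
\[
\frac Ct\int_\T\sup_{t\le x\le2t}|g(t,\theta)^{-*}F(x,\theta)|^2\,d\theta
\lesssim\frac1{t^2}\int_{t/2}^{3t}\!\int_\T|g^{-*}F|^2\,d\theta\,dx\lesssim\|F\|^2 .
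\]
Here we used the sub-mean value inequality. We also used that
$g(x',\theta')g(t,\theta)^{-1}$ is bounded for $t/2\le x'\le3t$ and $|\theta'-\theta|\le t$,
which follows from (R2) and Gronwall's inequality.

By Theorem \ref{model} and the duality in Lemma \ref{space}(1), the map
$y\mapsto\gamma(\cdot)^*y$ is now an isomorphism of $\cH$ onto $\mathcal A_T$. The same
holds for $\tilde T$. A holomorphic bundle map has the form
$\gamma(w)v\mapsto\tilde\gamma(w)\Phi(w)v$. If $\tilde h^{1/2}\Phi h^{-1/2}$ is bounded,
then $F\mapsto\Phi^*F$ is bounded from $\mathcal A_{\tilde T}$ to $\mathcal A_T$. So there
is a bounded operator $X$ with $\gamma^*X^*=\Phi^*\tilde\gamma^*$, that is,
$X\gamma=\tilde\gamma\Phi$. It intertwines $T$ and $\tilde T$. For the last assertion, apply
this to $\Phi$ and $\Phi^{-1}$. The converse follows by restricting a similarity to the
fibres.
\end{proof}

For these operators, therefore, the boundedness of a bundle map in the sense of \cite{JJK}
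can be tested pointwise. Unlike Theorem \ref{old}, the criterion needs neither a fixed
model nor hypercontractivity.

\section{Sharpness of the regularity conditions}

In this section we prove Theorem \ref{sharp}. We take $n=1$ and write $t=|w|^2$. Each
example is the backward shift $S$ on the completion of $\cP_0$ with respect to a positive
form $Q$. A Hermitian form $Q$ with polynomially bounded matrix is determined by its
\emph{metric} $h_Q(w)=Q(\sum w^ae_a)$. A term $w^mu(t)$ of the metric corresponds to one
diagonal of the matrix, whose entries are the Taylor coefficients of $u$.

The first example refines the sparse perturbations of the weights used in \cite{KT2}, by
making them oscillate.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
For $j\ge1$ put $\epsilon_j=2^{-j}$ and $\theta_j=4^{-j}$. We choose integers $N_j$
inductively, and set $m_1=1$, $m_{j+1}=m_j+2N_j+2$ and
\[
p_j(t)=(1-\epsilon_j)\,t^{m_j}\binom{2N_j}{N_j}^{-1}
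\sum_{l=0}^{2N_j}\binom{2N_j}l\cos\big((l-N_j)\theta_j\big)\,t^l .
\]
The sum has modulus at most $\max_\pm|1+e^{\pm i\theta_j}t|^{2N_j}$, and
$|1+e^{\pm i\theta_j}t|<2$ on $[0,1]$. So $p_j\to0$ uniformly on a complex neighbourhood of
$[0,1]$ as $N_j\to\infty$. Choose $N_j$ so large that
$\sup_{[0,1]}|p_j^{(k)}|\le4^{-j}k!^{1+1/j}$ for all $k$, and that consecutive
coefficients of $p_j$ differ by at most $2\theta_j$. Then $p=\sum p_j$ lies in
$\cG^s[0,1]$ for every $s>1$, and $|p|\le\frac13$.

Write $(1-t)^{-1}-p(t)=\sum d_at^a$. On the $j$th block we have $d_a\ge\epsilon_j$, with
equality at $a=m_j+N_j$. Hence $d_{a+1}/d_a\to1$. For $Q(f)=\sum d_a|f_a|^2$, both $S$ and
$\tau$ have spectral radius $1$, and $S\in B_1(\D)$ by Lemma \ref{shift}. Its normalized
curvature is $1+(1-t)^2\partial_w\partial_{\bar w}\log(1-(1-t)p(t))$, as required. Since
$\|S^a\|^2\ge d_0/d_a$, the operator $S$ is not power bounded. So it is not similar to
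$M_1^*$.
\end{proof}

The other two examples start from a common construction. Let $n_i$ be positive integers with
$n_{i+1}\ge4n_i$, and let $0<\delta_i\le1$. Suppose that the indices are divided into
consecutive finite sets $I_1,I_2,\dots$ with $k\le\sum_{i\in I_k}\delta_i\le k+1$. Put
\[
Q_B(f)=\sum_a(a+1)|f_a|^2,\qquad y_i(j)=\sqrt{\delta_in_i}\,f_{n_i+j},\qquad
\omega_k(j)=\min\big(1,\tfrac{j+1}k\big),
\]
\[
Q_1(f)=Q_B(f)+\sum_{k\ge1}\sum_{j\ge0}\omega_k(j)\Big|\sum_{i\in I_k}y_i(j)\Big|^2 .
\]
The backward shift for $Q_B$ is unitarily equivalent to $M_2^*$.

\begin{lem}\label{bad}
Let $Q\asymp Q_1$ and $h_Q\asymp(1-t)^{-2}$. Then the backward shift for $Q$ lies in
$B_1(\D)$ and is similar to a contraction, but it is not similar to $M_2^*$.
\end{lem}

\begin{proof}
Each $\omega_k$ is nondecreasing, so $S$ is a contraction for $Q_1$. Consider the double sum
in $Q_1(\tau^lf)$. The terms with $j\ge l$ contribute at most $(l+1)Q_1(f)$, because
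$\omega_k(j)\le(l+1)\omega_k(j-l)$. For $j<l$ we have $\omega_k(j)\le l/k$, and by the
Cauchy--Schwarz inequality these terms contribute at most $2l^2Q_B(\tau^lf)$. So
$\|\tau^l\|$ grows polynomially, and Lemma \ref{shift} applies.

A similarity onto the shift for $Q_B$ sends $\sum w^ae_a$ to $\varphi(w)\sum w^ae_a$. Here
$\varphi^{\pm1}\in H^\infty$, since the metrics are comparable. Such functions are
multipliers of the Bergman space, so we may take $\varphi=1$. This means that
$Q_1\asymp Q_B$. However, $f=\sum_{i\in I_k}\sqrt{\delta_i/n_i}\,e_{n_i+k}$ satisfies
$Q_B(f)\le3(k+1)$ and $Q_1(f)\ge k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $\Theta(t)=\exp(-\frac{1+t}{1-t})$. For even $n_i$, let $v_i$ be the Riesz projection of
$\overline\Theta\,t^{n_i/2}$ onto $H^2$. It has real coefficients, and
$\|v_i\|_{H^2}\le1$. Since $\Theta$ is inner,
\[
\epsilon_i^2:=\|t^{n_i/2}-\Theta v_i\|_{H^2}^2=\sum_{l>n_i/2}|\hat\Theta(l)|^2,
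\]
which tends to $0$ as $n_i\to\infty$. Put $n_0=1$, and for $i\ge1$ choose even
$n_i\ge4n_{i-1}$ with $i\,n_{i-1}\epsilon_i\le2^{-i-3}$. Take $\delta_i=1$ and $|I_k|=k$.

Let $Q_2$ be obtained from $Q_1$ by deleting every $y_i(j)$ with $j\ge n_{i-1}$. We check
that $Q_2\asymp Q_1$. For $j\ge1$, let $p(j)$ be the largest $p$ with $n_{p-1}\le j$. By the
Cauchy--Schwarz inequality,
\[
\sum_{j\ge1}\Big(\sum_{i\le p(j)}|y_i(j)|\Big)^2
\le2\sum_{j\ge1}\sum_{i\le p(j)}2^{p(j)-i}n_i|f_{n_i+j}|^2
\le2\sum_a|f_a|^2\sum_{n_i\le a}2^{p(a)-i}n_i .
\]
If $n_i\le a$, then $i<p(a)$ and $n_i\le4^{i+1-p(a)}a$. So the right side is at most
$8Q_B(f)$, and the triangle inequality gives $Q_2\asymp Q_1$.

The metric of $Q_2$ is the sum of $(1-t)^{-2}$, the terms
\[
\sqrt{n_in_{i'}}\;w^{n_{i'}-n_i}\,t^{n_i}\sum_{j<n_{i-1}}\omega_k(j)t^j
\qquad(i\le i'\text{ in }I_k),
\]
and the conjugates of those with $i<i'$. In each term replace $t^{n_i}$ by
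$t^{n_i/2}\Theta(t)v_i(t)$, and let $Q$ be the resulting form. One replacement changes a
single diagonal. It changes each entry by at most $\sqrt{n_in_{i'}}\,n_{i-1}\epsilon_i$,
and only where the two indices are at least $n_i/2$ and $n_{i'}/2$. So it changes the form
by at most $2n_{i-1}\epsilon_iQ_B$. Since $k\le i$ for $i\in I_k$,
\[
|Q-Q_2|\le\sum_i4i\,n_{i-1}\epsilon_i\,Q_B\le\tfrac12Q_B .
\]
Thus $Q\asymp Q_1$.

We have $h_Q=(1-t)^{-2}(1+v)$ with $v=(1-t)^2\Theta(t)F(w,\bar w)$, where $F$ is holomorphic
in $\D^2$. On the bidisc of radius $r$, the term of $F$ with indices $i\le i'$ is at most
$n_{i'}^2r^{n_{i'}}(1-r)^{-1/2}$. Hence $|F|\lesssim(1-r)^{-5}$ there. Put $d=1-|w|$. On the
bidisc of radius $d/4$ about $(w,\bar w)$ we have $|\Theta(zz')|\le e^{-c/d}$. By Cauchy's
estimates, the derivatives of $v$ of order $k$ are at most
$C^{k+1}k!\,d^{-k}e^{-c/d}$, and hence at most $C^{k+1}k!^2$.

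So $v\in\cG^2(\overline\D)$ and $v=0$ on the circle. It follows that $1+v>0$ on
$\overline\D$, and that the normalized curvature
$2+(1-t)^2\partial_w\partial_{\bar w}\log(1+v)$ lies in $\cG^2(\overline\D)$. Lemma
\ref{bad} completes the proof.
\end{proof}

\begin{lem}\label{filter}
There is an absolute constant $C$ with the following property. If $d$ and $N$ are positive
integers with $N\ge Cd^4$, then there are real numbers $\rho_l$ such that
$\sum\rho_lp(l)=p(0)$ for all polynomials $p$ of degree less than $d$. They may be chosen
either supported in $[-N,N]$ with $|\rho_l|\le Cd/N$, or supported in $[0,N]$ with
$|\rho_l|\le Cd^2/N$.
\end{lem}

\begin{proof}
Nikolskii's inequalities \cite[Chapter 4]{Ti} give
$\sup_{[0,1]}|p|\lesssim d^2\int_0^1|p|$ and $|p(0)|\lesssim d\int_{-1}^1|p|$. The second
is the trigonometric inequality applied to $p(\cos\theta)\sin\theta$. By Markov's
inequality, $\sup|p'|\lesssim d^4\int|p|$ on either interval. So the integrals are
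comparable to their Riemann sums of step $1/N$. Rescale by $N$ and apply the Hahn--Banach
theorem in $\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
For $i$ larger than a fixed large number, put
\[
n_i=i^{20i},\qquad d_i=\lceil i\log i\,\log\log i\rceil,\qquad\delta_i=\epsilon/d_i,
\]
where $\epsilon>0$ is small. Since $\sum\delta_i=\infty$, the sets $I_k$ exist. Note also
that $d_i/\log n_i\to\infty$. Consider
\[
R_1(f)=Q_1(f)-Q_1(Sf)=\sum_a|f_a|^2+\sum_k\frac1k\sum_{j<k}\Big|\sum_{i\in I_k}y_i(j)\Big|^2 .
\]
Its metric is the sum of $(1-t)^{-1}$, the terms
\[
\sqrt{\delta_i\delta_{i'}n_in_{i'}}\;w^{n_{i'}-n_i}\,t^{n_i}\,\frac1k\sum_{j<k}t^j
\qquad(i\le i'\text{ in }I_k),
\]
and the conjugates of those with $i<i'$. Multiply each term by $1-\sum\rho_lt^l$, where
$\rho$ is given by Lemma \ref{filter} with $d=d_{i'}$ and $N=\lfloor n_{i'}/10\rfloor$. Use
the two-sided choice when $i=i'$ and the one-sided choice when $i<i'$. Let $R$ be the
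resulting form.

The changes with $i=i'$ affect disjoint parts of the main diagonal, and their entries are
$O(\delta_id_i)=O(\epsilon)$. A change with $i<i'$ affects one diagonal. Its entries are
$O(\epsilon\,d_{i'}^2\sqrt{n_i/n_{i'}})=O(\epsilon\,d_{i'}^2\,i'^{-10})$, and these bounds
are summable over $i<i'$. So for small $\epsilon$ we have
$|R(f)-R_1(f)|\le\frac12\sum|f_a|^2$, and $R\asymp R_1$. Put $Q(f)=\sum_{j\ge0}R(S^jf)$.
Then $Q\asymp Q_1$, and $S$ is a contraction for $Q$.

By Taylor's formula and Lemma \ref{filter},
$|1-\sum\rho_le^{-lx}|\lesssim d^2(Nx)^de^{Nx}/d!$. Also $|w|^{n_{i'}}\le e^{-5Nx}$, and
$(Nx)^de^{-4Nx}/d!\le4^{-d}$. So each new term is $O(n_{i'}d_{i'}^24^{-d_{i'}})$ on
$\overline\D$, which is smaller than any power of $1/n_{i'}$. It is a polynomial in $w$ and
$\bar w$ of degree $O(n_{i'})$. By Markov's inequality on the disc, the sum $F$ of the new
terms converges in $C^\infty(\overline\D)$. Finally,
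\[
h_Q=(1-t)^{-1}h_R=(1-t)^{-2}\big(1+(1-t)F\big).
\]
The last factor is smooth and positive on $\overline\D$. So the normalized curvature is
smooth on $\overline\D$ and equals $2$ on the circle. Lemma \ref{bad} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} J. Bruna, \emph{An extension theorem of Whitney type for non quasi-analytic
classes of functions}, J. London Math. Soc. (2) \textbf{22} (1980), 495--505.

\bibitem{CDA} D. W. Catlin and J. P. D'Angelo, \emph{A stabilization theorem for Hermitian
forms and applications to holomorphic mappings}, Math. Res. Lett. \textbf{3} (1996), 149--166.

\bibitem{CM1} D. N. Clark and G. Misra, \emph{On curvature and similarity}, Michigan Math. J.
\textbf{30} (1983), 361--367.

\bibitem{CM2} D. N. Clark and G. Misra, \emph{On weighted shifts, curvature and similarity},
J. London Math. Soc. (2) \textbf{31} (1985), 357--368.

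\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory},
Acta Math. \textbf{141} (1978), 187--261.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger
Operators}, Springer, 1987.

\bibitem{DKT} R. G. Douglas, H. Kwon and S. Treil, \emph{Similarity of $n$-hypercontractions
and backward Bergman shifts}, J. London Math. Soc. (2) \textbf{88} (2013), 637--648.

\bibitem{E} M. Engli\v s, \emph{Toeplitz operators and weighted Bergman kernels},
J. Funct. Anal. \textbf{255} (2008), 1419--1457.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem{HJK} Y. Hou, K. Ji and H. Kwon, \emph{The trace of the curvature determines
similarity}, Studia Math. \textbf{236} (2017), 193--200.

\bibitem{JJK} C. Jiang, K. Ji and D. K. Keshari, \emph{Geometric similarity invariants of
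Cowen--Douglas operators}, J. Noncommut. Geom. \textbf{17} (2023), 573--608; arXiv:1901.03993.

\bibitem{JJM} C. Jiang, K. Ji and G. Misra, \emph{Classification of quasi-homogeneous
holomorphic curves and operators in the Cowen--Douglas class}, J. Funct. Anal. \textbf{273}
(2017), 2870--2915.

\bibitem{KM} A. Kor\'anyi and G. Misra, \emph{A classification of homogeneous operators in the
Cowen--Douglas class}, Adv. Math. \textbf{226} (2011), 5338--5360.

\bibitem{Ko} J. Korevaar, \emph{Tauberian Theory: A Century of Developments}, Springer, 2004.

\bibitem{KT1} H. Kwon and S. Treil, \emph{Similarity of operators and geometry of eigenvector
bundles}, Publ. Mat. \textbf{53} (2009), 417--438.

\bibitem{KT2} H. Kwon and S. Treil, \emph{Curvature condition for non-contractions does not
imply similarity to the backward shift}, Integral Equations Operator Theory \textbf{66}
(2010), 529--538.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and
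Applications III}, Springer, 1973.

\bibitem{Ti} A. F. Timan, \emph{Theory of Approximation of Functions of a Real Variable},
Pergamon, 1963.

\bibitem{UB} A. Unterberger and J. Bokobza, \emph{Les op\'erateurs pseudo-diff\'erentiels
d'ordre variable}, C. R. Acad. Sci. Paris \textbf{261} (1965), 2271--2273.

\end{thebibliography}

\end{document}
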